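\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\quad}{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}
\title{Sharp Large Deviations for the Poisson-Dirichlet Distribution with Small Mutation Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As the mutation rate $\theta$ tends to zero, the Poisson-Dirichlet distribution is known to satisfy a large deviation principle whose rate function counts alleles. We replace this logarithmic estimate by an asymptotic equivalence. The joint density of the $n$ largest frequencies is found up to a factor $1+o(1)$, uniformly in $n$ and over the entire simplex. The formula shows that the ladder structure of the rate function persists up to about $\log^2(1/\theta)$ alleles and then disappears. We also treat the two-parameter distribution with small parameters, and give applications to the homozygosity and to overdominant selection.
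\end{abstract}

\noindent{\bf Key words:} Poisson-Dirichlet distribution, sharp large deviations, Dickman function, homozygosity, selection.

\section{Introduction}

For $0\le\alpha<1$ and $\theta>-\alpha$, take independent $Beta(1-\alpha,\theta+i\alpha)$ random variables $U_i$, $i\ge1$. Let ${\bf P}=(P_1,P_2,\ldots)$ be the decreasing rearrangement of
\[
U_1,\quad (1-U_1)U_2,\quad (1-U_1)(1-U_2)U_3,\ \ldots.
\]
Its law $PD(\alpha,\theta)$ is the two-parameter Poisson-Dirichlet distribution \cite{PY}. We regard it as a measure on the compact space
\[
\nabla=\Big\{{\bf p}:p_1\ge p_2\ge\cdots\ge0,\ \sum_ip_i\le1\Big\}
\]
with the product topology. Kingman's distribution \cite{K} is $PD(\theta)=PD(0,\theta)$. It models the ranked allele frequencies of a neutral population with mutation rate $\theta$.

Let $L_n=\{{\bf p}\in\nabla:p_1+\cdots+p_n=1\}$ and $L_0=\emptyset$. Feng \cite{F} proved that, as $\theta\to0$, $PD(\theta)$ satisfies a large deviation principle with speed $1/\log(1/\theta)$. The rate function is $n-1$ on $L_n\setminus L_{n-1}$ and is infinite outside $\bigcup_nL_n$; he called this a ladder of energy. Feng and Gao \cite{FG} extended the result to small $\alpha>0$. Zhou \cite{Z} found the limit under overdominant selection at the critical intensities, which the rate function leaves undecided.

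The large deviation principle determines probabilities only up to a factor $\theta^{o(1)}$, and it gives no rate for events that require a growing number of alleles. The aim of this paper is to remove both limitations. Our main result, Theorem~\ref{main}, gives an explicit function $g^*_\theta$ such that the density of $(P_1,\ldots,P_n)$ under $PD(\theta)$ is
\[
(1+o(1))\,\frac{\theta^{n-1}p_n^{\theta-1}}{p_1\cdots p_n}\,
g^*_\theta\Big(\frac{1-p_1-\cdots-p_n}{p_n}\Big),\qquad\theta\to0,
\]
\emph{uniformly over all $n$ and all points}. Thus every event involving finitely many frequencies is estimated with vanishing relative error, however the event depends on $\theta$. For $u\le\log^2(1/\theta)$, $g_\theta^*(u)$ is a sum over the rungs of the ladder. For larger $u$ it is a saddle-point formula multiplied by a Jacobi theta function, which describes how the rungs fade. The theorem also covers $PD(\alpha,\theta)$ when $|\theta|+n\alpha\to0$.

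The function approximated by $g_\theta^*$ is a generalized Dickman function. For $\alpha=0$ and \emph{fixed} $\theta$, its behavior at infinity is classical: see de Bruijn \cite{dB} and Alladi \cite{A} for $\theta=1$, and Hensley \cite{He} and Hildebrand and Tenenbaum \cite{HT} in general. Lemma~\ref{far} adapts the saddle-point method used in that literature. The two-parameter function was studied by Handa \cite{Ha}. Cho and Kim \cite{CK} obtained related two-sided bounds, without exact constants, for the tails of a class of subordinators with bounded jumps. The formulation of Theorem~\ref{sets} is borrowed from heavy-tailed large deviations, as in \cite{RBZ}.

Section 2 contains the uniform estimate, the exact constant on each rung, and the resulting large deviation principles. Section 3 deals with the homozygosity and with selection.

\section{Sharp Large Deviations}

In this section we express all densities through a function of one variable, estimate that function in a series of lemmas, and then state the main results.

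Put $\eps=\theta+\alpha$ and $\ell=\log(1/\eps)$. Unless stated otherwise, limits are taken as $(\alpha,\theta)\to(0,0)$, and we assume $\alpha,\eps\le1/16$. We write $x\sim y$ if $x/y\to1$. Formulas at $\alpha=0$ are read by continuity; for example, $(1-\alpha x)^{-\theta/\alpha}=e^{\theta x}$. For $\theta>0$ and $u>0$ set
\[
\rho_\theta(u)=P\{P_1\le1/u\},\qquad
g_\theta(u)=\frac{u^{\theta-1}\rho_\theta(u)}{\Gamma(\theta)\Gamma(1-\alpha)^{\theta/\alpha}},\qquad
I(z)=\int_0^1\frac{e^{zx}-1}{x^{1+\alpha}}\,dx,
\]
suppressing the dependence on $\alpha$.

We use two known formulas. The first \cite[(4.8)]{Ha} states that for $\theta,\lambda>0$,
\[
\frac{\lambda^\theta}{\Gamma(\theta)}\int_0^\infty u^{\theta-1}e^{-\lambda u}\rho_\theta(u)\,du
=\Big(1+\frac{\alpha\lambda^{-\alpha}}{\Gamma(1-\alpha)}\int_1^\infty\frac{e^{-\lambda x}}{x^{1+\alpha}}\,dx\Big)^{-\theta/\alpha}.
\]
Since $\Gamma(1-\alpha)\lambda^\alpha=\alpha\int_0^\infty(1-e^{-\lambda x})x^{-1-\alpha}dx$, this can be rewritten as
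\begin{equation}\label{lap}
\int_0^\infty e^{zu}g_\theta(u)\,du=(1-\alpha I(z))^{-\theta/\alpha}.
\end{equation}
Let $G$ be gamma distributed with shape $\theta/\alpha$ and scale $\alpha$, with $G=\theta$ if $\alpha=0$. By \eqref{lap}, $g_\theta$ is the density of the sum of the points of a process on $(0,1)$ which, given $G$, is Poisson with intensity $Gx^{-1-\alpha}dx$. In particular \eqref{lap} holds whenever $\alpha I(\RE z)<1$.

The second formula (\cite{W}, \cite[Theorem 5.4]{Ha}) holds for all $\theta>-\alpha$. Put $b_n=\prod_{i=1}^{n-1}(\theta+i\alpha)$ and $|p|=p_1+\cdots+p_n$. On $\{p_1>\cdots>p_n>0,\ |p|<1\}$ the density of $(P_1,\ldots,P_n)$ is
\begin{align}
f_n(p)&=\frac{\Gamma(1+\theta)\,b_n}{\Gamma(\theta+n\alpha)\Gamma(1-\alpha)^n}\,
\frac{(1-|p|)^{\theta+n\alpha-1}}{(p_1\cdots p_n)^{1+\alpha}}\,\rho_{\theta+n\alpha}\Big(\frac{1-|p|}{p_n}\Big)\nonumber\\
&=A\,b_n\,\frac{p_n^{\theta+n\alpha-1}}{(p_1\cdots p_n)^{1+\alpha}}\,g_{\theta+n\alpha}\Big(\frac{1-|p|}{p_n}\Big),\label{den}
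\end{align}
where $A=\Gamma(1+\theta)\Gamma(1-\alpha)^{\theta/\alpha}\to1$. It follows that $g_\theta$ is continuous and decreasing. It is explicit for $u\le2$, because $\rho_\theta=1$ on $(0,1]$ and
\begin{equation}\label{small}
\rho_\theta(u)=1-\frac{\Gamma(1+\theta)}{\Gamma(\eps)\Gamma(1-\alpha)}\int_{1/u}^1\frac{(1-p)^{\eps-1}}{p^{1+\alpha}}\,dp,\qquad1\le u\le2.
\end{equation}

In the following five lemmas $\theta>0$. Let $T_n$ have density $g_{\theta+n\alpha}$, so that $ET_n=(\theta+n\alpha)/(1-\alpha)$. Put $a_0=1$ and
\[
a_n=\frac{\theta(\theta+\alpha)\cdots(\theta+(n-1)\alpha)}{n!},\qquad\text{so that}\qquad
\frac{a_{n+1}}{a_n}=\frac{\theta+n\alpha}{n+1}\le\eps.
\]
For $0<c<1$, let $h_{n,c}$ be the $n$-fold convolution of $x^{-1}1_{(c,1)}(x)$. Note that $h_{n,c}\le c^{-n}$.

\begin{lemma}\label{cut}
{\rm(a)} For $u>0$ and $0<c<1$,
\[
\sum_{n\ge1}a_nc^{\theta+n\alpha}Eh_{n,c}(u-cT_n)\le g_\theta(u)\le
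\frac1cP\Big\{T_0\ge\frac uc-1\Big\}+\sum_{n\ge1}a_nEh_{n,c}(u-cT_n).
\]
{\rm(b)} For $n\ge0$ and every convex $\varphi\ge0$ on $[0,\infty)$,
\[
a_nE\varphi(T_n)\le\sum_{m\ge0}\binom{n+m}{m}2^ma_{n+m}\varphi(m).
\]
{\rm(c)} For integers $n\ge0$ and $m\ge1$, $a_nP\{T_n\ge m\}\le2\cdot8^{n+m}a_{n+m}$.
\end{lemma}

\begin{proof}
(a) With $B(z)=\int_c^1e^{zx}x^{-1-\alpha}dx$ we have
$1-\alpha I(z)=c^{-\alpha}(1-\alpha I(cz))-\alpha B(z)$. For $z\le0$ the binomial series (the exponential series if $\alpha=0$) gives
\[
(1-\alpha I(z))^{-\theta/\alpha}=\sum_{n\ge0}a_nc^{\theta+n\alpha}B(z)^n(1-\alpha I(cz))^{-(\theta+n\alpha)/\alpha}.
\]
Invert term by term. Only finitely many terms are nonzero on a bounded set, and each is continuous for $u>0$, so the resulting identity holds at every $u>0$. The term $n=0$ is $c^{\theta-1}g_\theta(u/c)$, and $g_\theta(x)\le P\{T_0\ge x-1\}$ for $x>1$ by monotonicity. In the other terms use $x^{-1}\le x^{-1-\alpha}\le c^{-\alpha}x^{-1}$ on $(c,1)$.

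(b) In the point process with sum $T_n$, keep each point $x$ with probability $x$, and let $M$ be the number of points kept. The conditional mean of $M$ given the points is $T_n$, so $E\varphi(T_n)\le E\varphi(M)$. Given the mixing variable $G$, $M$ is Poisson with mean $G/(1-\alpha)\le2G$. Hence
\[
P\{M=m\}\le\frac{2^mEG^m}{m!}=2^m\binom{n+m}m\frac{a_{n+m}}{a_n}.
\]

(c) Taking $\varphi(t)=(t-m+1)_+$ in (b) gives the bound $\sum_{j\ge m}8^{n+j}a_{n+j}$, and $8\eps\le1/2$.
\end{proof}

Let $(D_1,\ldots,D_n)$ be uniform on $\{x_i\ge0,\ \sum x_i=1\}$. For $n\ge2$ and $y>0$,
\begin{equation}\label{simplex}
h_{n,c}(n-y)=\frac{y^{n-1}}{(n-1)!}\,E\Big[\prod_i(1-yD_i)^{-1};\ y\max_iD_i<1-c\Big].
\end{equation}
Set $w_n(y)=y^{n-1}e^y/(n-1)!$ and
\[
J_n(y)=\begin{cases}
0,&y\le0,\\[2pt]
\dfrac{y^{n-1}}{(n-1)!}\,E\prod_i(1-yD_i)^{-1},&0<y\le1,\\[8pt]
J_n(1)\,y^{n-1}\exp\{y-1+(y-1)^2/n\},&y>1.
\end{cases}
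\]
The function $J_2$ is used only for $y<1$. Our first approximation of $g_\theta$ is
\begin{equation}\label{g1}
g^{(1)}_\theta(u)=\sum_{n>u}a_nJ_n(n-u),\qquad u\ge2.
\end{equation}

\begin{lemma}\label{int}
{\rm(a)} If $1/2\le c<1$, $n\ge2$ and $y>0$, then $h_{n,c}(n-y)\le w_n(y)e^{y^2/(cn)}$.

\noindent{\rm(b)} For $n\ge3$, $J_n$ is continuous and $J_n(y)\le Cw_n(y)e^{y^2/n}$ for $y>0$, with an absolute constant $C$. For fixed $K$, as $n\to\infty$, uniformly in $0<y\le K\sqrt n$,
\[
J_n(y)\sim w_n(y)e^{y^2/n},\qquad h_{n,1/2}(n-y)\ge(1-o(1))w_n(y)e^{y^2/n}.
\]
\end{lemma}

\begin{proof}
For $0\le x\le1-c$ we have $e^{-x}/(1-x)\le1+x^2/(2c)$. Also $E[D_1^2\cdots D_j^2]\le2^jn^{-2j}$. Expanding the product gives
\[
E\prod_i\Big(1+\frac{y^2D_i^2}{2c}\Big)\le\sum_j\binom nj\Big(\frac{y^2}{cn^2}\Big)^j\le e^{y^2/(cn)},
\]
and (a) follows from \eqref{simplex}. The lower bound in (b) follows from $(1-x)^{-1}\ge e^{x+x^2/2}$, since $n\sum D_i^2\to2$ and $\sqrt n\max D_i\to0$ in probability.

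Let $y\le1$ and $n\ge3$. On $\{D_1\ge1/2\}$ the product in the definition of $J_n$ is at most $2/(1-D_1)$, and $1-D_1$ has density $(n-1)x^{n-2}$. Using (a) on $\{\max D_i<1/2\}$, we get
\[
e^y\le E\prod_i(1-yD_i)^{-1}\le e^{y+2/n}+n2^{4-n}.
\]
This proves the estimates of $J_n$ for $y\le1$, and continuity follows by dominated convergence. The case $y>1$ is then immediate from the definition.
\end{proof}

\begin{lemma}\label{near}
If $u\ge2$ and $u\to u_0<\infty$, then $g_\theta(u)\sim g^{(1)}_\theta(u)$.
\end{lemma}

\begin{proof}
Put $k=\lceil u_0\rceil$ and $\delta=(u_0-k+1)/3$. Eventually $u\ge k-1+2\delta$. Fix $c<\delta/(k+2)$ and consider the terms in Lemma~\ref{cut}(a).

For $1\le n<k$, $h_{n,c}(u-cT_n)$ vanishes unless $T_n\ge k+2$. By Lemma~\ref{cut}(c), these terms and the term involving $T_0$ are $O(a_{k+2})$. The terms with $n\ge k+2$ also sum to $O(a_{k+2})$, since $h_{n,c}\le c^{-n}$. As $h_{k+1,c}$ is bounded and continuous and $T_{k+1}\to0$ in probability, $Eh_{k+1,c}(u-cT_{k+1})\to h_{k+1,c}(u_0)$.

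It remains to treat $n=k$. For $x\ge k-1+\delta$ we have $h_{k,c}(x)=J_k(k-x)$, a Lipschitz function of $x$ that does not depend on $c$. Splitting according to whether $cT_k\le\delta$, we obtain
\[
a_k\big|Eh_{k,c}(u-cT_k)-J_k(k-u)\big|\le Cc\,a_kET_k+O(a_{k+2})\le C'c\,a_{k+1}+O(a_{k+2}),
\]
where $C'$ does not depend on $c$. Since $c^{\theta+n\alpha}\to1$ for fixed $n$,
\[
g_\theta(u)=(1+o(1))a_kJ_k(k-u)+a_{k+1}\big(h_{k+1,c}(u_0)+r\big),\qquad\limsup|r|\le C'c.
\]
On the other hand, Lemma~\ref{int}(b) gives $J_n(y)\le Ce^{3n}$ for $y\le n$, and so
\[
g^{(1)}_\theta(u)=a_kJ_k(k-u)+a_{k+1}\big(J_{k+1}(k+1-u_0)+o(1)\big).
\]
If $u_0<k$, both expressions are asymptotic to $a_kJ_k(k-u_0)$. If $u_0=k$, let $c\downarrow0$ and use $h_{k+1,c}(k)\uparrow J_{k+1}(1)\in(0,\infty)$.
\end{proof}

\begin{lemma}\label{mid}
If $u\to\infty$ and $u\le\ell^2$, then $g_\theta(u)\sim g^{(1)}_\theta(u)$.
\end{lemma}

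\begin{proof}
For integers $N>u$ write $d=N-u$ and $s_N=a_Nw_N(d)$. Then
\[
\frac{s_{N+1}}{s_N}\le\eps e\Big(1+\frac1d\Big)^{N-1}\le e^{2+u/d-\ell},
\]
which is at most $e^{-\ell/3}$ when $d\ge2u/\ell$. Let $N_0=u+d_0$ be the first integer with $d_0\ge2u/\ell$. Call $N$ \emph{central} if $0<d\le2d_0$. Central indices satisfy $d\le5\sqrt N$ and $N\le2\ell^2$. For any other $N>u$, the integer $j=d-d_0$ is positive and $d\le2j$. Hence for every fixed $C$,
\begin{equation}\label{tail}
\sum_{N\text{ not central}}s_Ne^{Cd}\le s_{N_0}\sum_{j\ge1}e^{(2C-\ell/3)j}=o(s_{N_0}).
\end{equation}
Put $\Sigma=\sum_{N\text{ central}}s_Ne^{d^2/N}$. By \eqref{tail}, Lemma~\ref{int}(b) and $d^2/N\le d$, we have $g^{(1)}_\theta(u)\sim\Sigma$.

For the lower bound take $c=1/2$ in Lemma~\ref{cut}(a). Uniformly over central $N$ we have $\theta+N\alpha\to0$, and hence $P\{T_N\le2\}\to1$. On this event Lemma~\ref{int}(b), applied at $y=d+T_N/2\ge d$, gives $h_{N,1/2}(u-T_N/2)\ge(1-o(1))w_N(d)e^{d^2/N}$. Thus $g_\theta(u)\ge(1-o(1))\Sigma$.

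For the upper bound fix $c\in[1/2,1)$ and put $\eta=1-c$. Constants may now depend on $c$. By Lemma~\ref{cut}(c), the terms involving $T_0$ and $T_1$ in Lemma~\ref{cut}(a) are $O(8^ma_m)$ with $m=\lfloor(u-1)/c\rfloor$. For $N=\lfloor u\rfloor+2$ we have $a_N/N!\le s_N=O(\Sigma)$. Moreover
\[
\frac{8^ma_m}{a_N/N!}\le8^mN!\,\eps^{m-N}\le\exp\{O(u\log\ell)-\ell((1/c-1)u-5)\}\to0.
\]
These two terms are therefore $o(\Sigma)$.

For $n\ge2$ let $q_n(y)=y^2/(cn)$ on $[0,n]$, continued along its tangent for $y>n$. Then $q_n(y)\le\min\{y^2/(cn),4y\}$. Define $\varphi_n(y)=w_n(y)e^{q_n(y)}$ for $y>0$, and $\varphi_n(y)=0$ otherwise. This function is convex, and $h_{n,c}(n-y)\le\varphi_n(y)$ by Lemma~\ref{int}(a). Applying Lemma~\ref{cut}(b) and putting $N=n+m$, we get
\begin{equation}\label{double}
\sum_{n\ge2}a_nEh_{n,c}(u-cT_n)\le\sum_{N>u}a_N\sum_{m=0}^{N-2}\binom Nm2^m\varphi_{N-m}(d-\eta m).
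\end{equation}
The inner term with $m=0$ is at most $w_N(d)e^{d^2/(cN)}$. Suppose that $m\ge1$ and $\eta m<d$. Then $q_{N-m}(d-\eta m)\le Cd^2/N$: use the quadratic bound if $m\le N/2$, and otherwise use the linear bound and $d>\eta N/2$. Also $\eta(m+1)/d\le2$, so
\[
\frac{w_{N-m}(d-\eta m)}{w_N(d)}\le\Big(\frac Nd\Big)^m\Big(1-\frac{\eta m}d\Big)^{N-m-1}\le\Big(e^2\,\frac Nd\,e^{-\eta N/d}\Big)^m.
\]
With $x_N=2e^2d(N/d)^2e^{-\eta N/d}$, the right side of \eqref{double} is therefore at most
\[
\sum_{N>u}s_N\Big[e^{d^2/(cN)}+e^{Cd^2/N}(e^{x_N}-1)\Big].
\]
We always have $x_N\le Cd$, so the non-central terms are negligible by \eqref{tail}. For central $N$ we have $d^2/N\le25$ and $N/d\ge\sqrt N/5$, so $x_N\to0$ uniformly. Consequently $\limsup g_\theta(u)/\Sigma\le e^{25(1/c-1)}$. Now let $c\uparrow1$.
\end{proof}

Next we define the approximation for $u>\ell^2$. Put
\[
\beta=\theta+3\alpha,\qquad\kappa=\beta/\alpha\in(3,\infty],\qquad V=u(1+u/\kappa),\qquad C_\kappa=\frac{\kappa^{\kappa-1/2}e^{-\kappa}}{\Gamma(\kappa)},
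\]
with $C_\infty=(2\pi)^{-1/2}$. Let $\xi$ be the unique positive root of
\begin{equation}\label{saddle}
\beta I'(\xi)+u\alpha I(\xi)=u,
\end{equation}
and let
\[
\Theta(v,x)=\sum_{k\in\mathbb Z}e^{-2\pi^2k^2v}\cos(2\pi kx)=\frac1{\sqrt{2\pi v}}\sum_{n\in\mathbb Z}e^{-(n-x)^2/(2v)}.
\]
Set
\begin{equation}\label{g2}
g^{(2)}_\theta(u)=\frac{\theta(\theta+\alpha)(\theta+2\alpha)}{\beta^3}\,
\frac{C_\kappa\,e^{-u\xi}}{\sqrt V\,(1-\alpha I(\xi))^{\theta/\alpha}}\,
\Theta\Big(\frac u{\xi^2},\,u+\frac u\xi+\frac{2u}{\xi^2}\Big).
\end{equation}

\begin{lemma}\label{far}
If $u>\ell^2$, then $g_\theta(u)\sim g^{(2)}_\theta(u)$.
\end{lemma}

\begin{proof}
Equation \eqref{saddle} forces $\xi\to\infty$. Then $I(\xi)\sim I'(\xi)\sim e^\xi/\xi$, so $e^\xi/\xi\sim u/(\beta+u\alpha)\le u/\eps$. Eventually, therefore,
\begin{equation}\label{v}
\xi\le2(\ell+\log u),\qquad v:=u/\xi^2\ge1/16.
\end{equation}
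In this range $\Theta(v,x)$ is bounded away from zero.

\medskip\noindent{\bf Step 1: Fourier inversion.}
Let $\omega(x)=x^{-\alpha}1_{(0,1)}(x)$. Differentiating \eqref{lap} gives $ug_\theta(u)=\theta(\omega*g_{\theta+\alpha})(u)$. Using this identity three times,
\[
g_\theta(u)=(1+O(1/u))\,\theta(\theta+\alpha)(\theta+2\alpha)\,u^{-3}(\omega*\omega*\omega*g_\beta)(u).
\]
Let $X$ have density $e^{\xi x}\omega(x)/I'(\xi)$, and put
\[
\chi(t)=Ee^{itX},\qquad\psi(t)=E\frac{1-e^{itX}}X,\qquad\Phi(t)=\Big(1+\frac{u\psi(t)}\kappa\Big)^{-\kappa}.
\]
If $\alpha=0$, then $\Phi=e^{-u\psi}$. We have $|\Phi|\le1$, and $\int|\chi|^2dt=O(\xi)$ by Plancherel's identity. So we may invert \eqref{lap} along $\RE z=\xi$. Using \eqref{saddle}, we obtain
\begin{equation}\label{Q}
g_\theta(u)\sim\frac{\theta(\theta+\alpha)(\theta+2\alpha)}{\beta^3}\,\frac{e^{-u\xi}\,Q}{(1-\alpha I(\xi))^{\theta/\alpha}},\qquad
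Q=\frac1{2\pi}\int_{\mathbb R}e^{-itu}\chi(t)^3\Phi(t)\,dt.
\end{equation}

\medskip\noindent{\bf Step 2: Bounds on the integrand.}
Put $m=E[X^{-1};X>1/2]$. Let $Y$ have law $(mx)^{-1}P\{X\in dx\}$ on $(1/2,1)$, and put $\mu=EY$. We have $P\{X\le1/2\}=O(e^{-\xi/2})$. Substituting $x=1-y/\xi$ and expanding in powers of $1/\xi$ gives
\begin{equation}\label{mom}
\begin{gathered}
m=1+\frac1\xi+\frac{2+\alpha}{\xi^2}+O(\xi^{-3}),\qquad m\mu=1+O(e^{-\xi/2}),\\
s^2:=\operatorname{Var}Y\sim\xi^{-2},\qquad E|Y-\mu|^3=O(\xi^{-3}).
\end{gathered}
\end{equation}
Write $t=2\pi k/\mu+\tau$ with $k\in\mathbb Z$ and $|\tau|\le\pi/\mu$. Note that $|t|\ge\pi|k|$. Taylor's formula for $Ee^{it(Y-\mu)}$ yields
\begin{equation}\label{psi}
\psi(t)=m(1-e^{i\mu\tau})+\tfrac12me^{i\mu\tau}s^2t^2+O(|t|^3\xi^{-3})+\psi_0(t).
\end{equation}
Here $\psi_0$ is the contribution of $\{X\le1/2\}$, so $\RE\psi_0\ge0$ and $|\psi_0(t)|\le C|t|e^{-\xi/2}$.

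Let $c_0$ denote positive constants, and fix a sufficiently small $\delta>0$. For $|t|\le\delta\xi$, \eqref{psi} gives
\[
\RE\psi(t)\ge c_0(\tau^2+t^2/\xi^2),\qquad|\psi(t)|\ge c_0|\tau|.
\]
For the second inequality, observe that $\psi(t)-m(1-e^{i\mu\tau})$ is $o(|\tau|)$ if $k=0$, and is $O(t^2/\xi^2)=O(\RE\psi)$ if $k\ne0$. With $z=\tau\sqrt V$ it follows that
\[
|1+u\psi/\kappa|^2=1+2u\RE\psi/\kappa+u^2|\psi|^2/\kappa^2\ge1+c_0(z^2+vk^2)/\kappa.
\]
Since $(1+x/\kappa)^\kappa$ increases with $\kappa$ and $\kappa\ge3$,
\begin{equation}\label{dom}
|\Phi(t)|\le\big(1+c_0(z^2+vk^2)\big)^{-3/2},\qquad|t|\le\delta\xi.
\end{equation}
For $\alpha=0$ this follows directly from the bound on $\RE\psi$. The integral over $z$ of the right side of \eqref{dom} is $O(1/(1+vk^2))$, which is summable in $k$.

The density of $\xi(1-X)$ converges in $L^1$ to $e^{-y}$. Hence $\sup_t|\chi(t)-e^{it}/(1+it/\xi)|\to0$. For $|t|>\delta\xi$ this gives $\RE\psi\ge1-|\chi|\ge c_0$, and so $|\Phi|=O(u^{-3})$. This region contributes $O(\xi u^{-3})=o(V^{-1/2})$ to $Q$.

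\medskip\noindent{\bf Step 3: The limit.}
Passing to a subsequence, assume that $\kappa\to\kappa_0\in[3,\infty]$ and $v\to v_0\in[1/16,\infty]$. If $v_0=\infty$, the intervals with $k\ne0$ contribute $o(V^{-1/2})$ by \eqref{dom}. So fix $z$ and $k$, with $k=0$ or $v_0<\infty$. Put $b=2\pi^2k^2v_0$, with $b=0$ if $k=0$. Then $\chi(t)\to1$, and
\[
u\psi(t)=-iu\tau+\tfrac12u\tau^2+b+o(1).
\]
For $k=0$ this follows from $\psi(\tau)=-i\tau+\frac12\tau^2EX+O(|\tau|^3)$ and $u\tau^2\le z^2$. For $k\neq0$ it follows from \eqref{mom}, \eqref{psi} and $u=O(\xi^2)$.

If $\kappa_0<\infty$, then $u\tau\to z\sqrt{\kappa_0}$ and $u\tau^2\to0$, so
\[
e^{-iu\tau}\Phi(t)\to e^{-iz\sqrt{\kappa_0}}\Big(1+\frac b{\kappa_0}-\frac{iz}{\sqrt{\kappa_0}}\Big)^{-\kappa_0}
=E\,e^{iz(\Gamma-\kappa_0)/\sqrt{\kappa_0}-b\Gamma/\kappa_0},
\]
where $\Gamma$ is $Gamma(\kappa_0,1)$. If $\kappa_0=\infty$, then $|u\tau|\le|z|\sqrt\kappa$, and
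\[
\log\Phi(t)=-u\psi+\frac{(u\psi)^2}{2\kappa}+o(1)=iu\tau-b-\frac{z^2}2+o(1).
\]
In both cases the limit of $e^{-iu\tau}\Phi(t)$ has integral $2\pi C_{\kappa_0}e^{-b}$ over $z\in\mathbb R$, by Fourier inversion. Since $e^{-itu}=e^{-2\pi iku/\mu}e^{-iu\tau}$, dominated convergence gives
\[
\sqrt V\,Q=C_\kappa\Theta(v,u/\mu)+o(1).
\]
If $v_0=\infty$, then $\Theta(v,x)\to1$ uniformly in $x$. If $v_0<\infty$, then $u/\mu=u+u/\xi+2u/\xi^2+o(1)$ by \eqref{mom}. Substitution into \eqref{Q} completes the proof.
\end{proof}

For $\theta>0$ define $g^*_\theta(u)$ to be the explicit function $g_\theta(u)$ (see \eqref{small}) when $0<u<2$, the sum \eqref{g1} when $2\le u\le\ell^2$, and the expression \eqref{g2} when $u>\ell^2$. We can now state the main result.

\begin{theorem}\label{main}
As $(\alpha,\theta)\to(0,0)$ with $\theta>0$, uniformly in $u>0$,
\[
g_\theta(u)\sim g^*_\theta(u),\qquad P\{P_1\le1/u\}\sim\theta^{-1}u^{1-\theta}g^*_\theta(u).
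\]
As $|\theta|+n\alpha\to0$ with $\theta>-\alpha$, the density of $(P_1,\ldots,P_n)$ satisfies
\begin{equation}\label{local}
f_n(p)\sim b_n\,\frac{p_n^{\theta+n\alpha-1}}{(p_1\cdots p_n)^{1+\alpha}}\,g^*_{\theta+n\alpha}\Big(\frac{1-|p|}{p_n}\Big)
\end{equation}
uniformly in $n$ and in $p_1>\cdots>p_n>0$ with $|p|<1$. In particular, for $PD(\theta)$, \eqref{local} holds as $\theta\to0$ uniformly over all $n\ge1$ and all such $p$.
\end{theorem}

\begin{proof}
Every sequence of triples $(\alpha,\theta,u)$ with $(\alpha,\theta)\to(0,0)$ and $u\ge2$ has a subsequence covered by Lemma~\ref{near}, \ref{mid} or \ref{far}. Hence $g_\theta\sim g_\theta^*$ uniformly. The other assertions follow from the definition of $g_\theta$, from \eqref{den}, and from $A\to1$.
\end{proof}

We now turn to fixed subsets of $\nabla$. Let $\Lambda_1$ be the unit mass at $(1,0,\ldots)$. For $n\ge2$ let $\Lambda_n$ be the measure on $L_n$ given by
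\[
\Lambda_n(d{\bf p})=\frac{dp_1\cdots dp_{n-1}}{p_1\cdots p_n},\qquad p_1>\cdots>p_n>0.
\]
Since the $n$ largest frequencies carry at least as much mass as the first $n$ pieces of the stick,
\begin{equation}\label{rem}
E[1-P_1-\cdots-P_n]\le\prod_{i=1}^n\frac{\theta+i\alpha}{1+\theta+(i-1)\alpha}\le2b_{n+1}.
\end{equation}

\begin{theorem}\label{sets}
Fix $n\ge1$ and a Borel set $B\subset\nabla$ with $\bar B\cap L_{n-1}=\emptyset$. As $(\alpha,\theta)\to(0,0)$ with $\theta>-\alpha$,
\[
\Lambda_n(B^\circ)\le\liminf\frac{P\{{\bf P}\in B\}}{b_n}\le\limsup\frac{P\{{\bf P}\in B\}}{b_n}\le\Lambda_n(\bar B)<\infty.
\]
\end{theorem}

\begin{proof}
The case $n=1$ follows from \eqref{rem}. Let $n\ge2$ and $\hat p=1-p_1-\cdots-p_{n-1}$. By compactness, $\hat p$ is bounded away from zero on $\bar B$. Also $\Lambda_n\{\hat p\ge\delta\}<\infty$ for $\delta>0$. By the portmanteau theorem, it suffices to show that $Ef({\bf P})/b_n\to\int f\,d\Lambda_n$ for continuous $f$ vanishing on $\{\hat p<\delta\}$.

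Put $W=(1-P_1-\cdots-P_n)/P_n$ and fix $\eta\in(0,1]$. On $\{\hat P\ge\delta,\ W>\eta\}$ we have $1-P_1-\cdots-P_n\ge\delta\eta/2$. By \eqref{rem} this event has probability $o(b_n)$. By \eqref{den}, the density of $(P_1,\ldots,P_{n-1},W)$ is
\[
Ab_n\,\frac{p_n^{\theta+n\alpha}}{(p_1\cdots p_n)^{1+\alpha}}\,\frac{g_{\theta+n\alpha}(y)}{1+y}\,1_{\{p_1>\cdots>p_n\}},\qquad p_n=\frac{\hat p}{1+y}.
\]
On $\{\hat p\ge\delta,\ y\le1\}$ each of $p_1,\ldots,p_n$ is at least $\delta/2$. Also $g_{\theta+n\alpha}(y)dy$ converges weakly to the unit mass at zero. Hence $P\{\hat P\ge\delta,W\le1\}=O(b_n)$, and
\[
b_n^{-1}E[f(P_1,\ldots,P_n,0,\ldots);W\le\eta]\to\int f\,d\Lambda_n.
\]
On $\{W\le\eta\}$ all later frequencies are at most $\eta$. Let $\eta\to0$ and use the uniform continuity of $f$.
\end{proof}

\begin{corollary}\label{ldp}
Let $(\alpha,\theta)\to(0,0)$ with $\theta>-\alpha$. Then $PD(\alpha,\theta)$ satisfies a large deviation principle with speed $1/\ell$ if and only if $\log(\theta+2\alpha)/\log(\theta+\alpha)$ has a limit $a\in[0,1]$. The rate function is
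\[
S_a({\bf p})=\begin{cases}
0,&{\bf p}\in L_1,\\
1+a(n-2),&{\bf p}\in L_n\setminus L_{n-1},\ n\ge2,\\
\infty\ \text{ if }a>0,\quad1\ \text{ if }a=0,&{\bf p}\notin\bigcup_nL_n.
\end{cases}
\]
\end{corollary}

\begin{proof}
Suppose that the limit exists. For $i\ge2$ we have $\theta+2\alpha\le\theta+i\alpha\le(i-1)(\theta+2\alpha)$. Thus $\ell^{-1}\log b_n\to-1-a(n-2)$ for $n\ge2$. By Theorem~\ref{sets}, a closed set that misses $L_{n-1}$ has probability $O(b_n)$, and any neighborhood of a point of $L_n\setminus L_{n-1}$ has probability at least a constant times $b_n$. These are the required upper and lower bounds; when $a=0$ we also use that $\bigcup_nL_n$ is dense in $\nabla$. If the limit does not exist, two subsequences have different rate functions.
\end{proof}

\noindent{\bf Remarks.} 1. For $PD(\theta)$ and $u>\ell^2$, Theorem~\ref{main} reads
\[
P\{P_1\le1/u\}\sim\frac{u^{1/2-\theta}}{\theta\sqrt{2\pi}}\,e^{-u\xi+\theta I(\xi)}\,\Theta\Big(\frac u{\xi^2},u+\frac u\xi+\frac{2u}{\xi^2}\Big),\qquad\theta(e^\xi-1)=u\xi.
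\]
Without the last factor this is the classical saddle-point formula. By \eqref{v}, that factor tends to one if $u/\ell^2\to\infty$. If $u/\ell^2\to v\in(1,\infty)$, then $\xi\sim\ell$, and the factor oscillates in $u$ with period close to one and non-vanishing amplitude. So $\log^2(1/\theta)$ is the exact order of the height at which the ladder disappears.

2. If $\theta\ge0$, then $a=1$, and Corollary~\ref{ldp} recovers the theorems of \cite{F} and \cite{FG}. The theorem in \cite{FG} is stated for all $\theta>-\alpha$, with speed $1/\log(1/(\alpha\vee|\theta|))$. It needs a restriction such as $\theta>0$, which is assumed earlier in that paper. Indeed, for $\theta=\alpha^2-\alpha$ we have $a=1/2$, and the rate at that speed on $L_n\setminus L_{n-1}$, $n\ge2$, is $n$ rather than $n-1$.

3. For $\alpha>0$, uniformity in $n$ is proved only when $n\alpha\to0$. Outside this range the parameter $\theta+n\alpha$ in \eqref{den} is no longer small.

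\section{Applications}

We give two applications. The first concerns the homozygosity $H_r({\bf p})=\sum_ip_i^r$, where $r\ge2$ is an integer. It supplies the constants in the large deviation principle for $H_r$ from \cite{F}.

\begin{theorem}
Let $n\ge2$ and $n^{1-r}<x<(n-1)^{1-r}$. As $(\alpha,\theta)\to(0,0)$,
\[
P\{H_r({\bf P})\le x\}\sim b_n\,\Lambda_n\{H_r\le x\},\qquad0<\Lambda_n\{H_r\le x\}<\infty.
\]
\end{theorem}

\begin{proof}
The function $H_r$ is continuous on $\nabla$, and its minimum on $L_k$ is $k^{1-r}$. So the closed set $\{H_r\le x\}$ misses $L_{n-1}$, and its interior meets $L_n$. Its boundary lies in the $\Lambda_n$-null set $\{H_r=x\}$. Apply Theorem~\ref{sets}.
\end{proof}

In the second application $\alpha=0$. The equilibrium under symmetric overdominant selection of intensity $\sigma$ is
\[
\Pi_\sigma(d{\bf p})=Z^{-1}e^{-\sigma H_2({\bf p})}PD(\theta)(d{\bf p}),\qquad Z=Ee^{-\sigma H_2({\bf P})}.
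\]
The limit of $\Pi_\sigma$ for $\sigma$ proportional to $\ell$ was found in \cite{F,Z}. We allow the number of alleles to grow, and we find its distribution. Fix $0<\eta<1/3$ and put
\begin{gather*}
B_n=\{{\bf p}:|np_i-1|<\eta\text{ for }i\le n,\ \ 1-p_1-\cdots-p_n<\eta/n\},\\
z_n=\frac{\theta^{n-1}n^{n-1/2}}{n!}\Big(\frac\pi\sigma\Big)^{(n-1)/2}e^{-\sigma/n}.
\end{gather*}
The sets $B_n$ are disjoint.

\begin{theorem}\label{sel}
Let $\theta\to0$ with $\liminf\sigma/\ell>0$ and $\sigma=o(\ell^3)$. Then
\[
Z\sim\sum_{n\ge1}z_n,\qquad\sum_{n\ge1}\Big|\Pi_\sigma(B_n)-\frac{z_n}{\sum_mz_m}\Big|\to0.
\]
\end{theorem}

\begin{proof}
Put $\nu=\sqrt{\sigma/\ell}$, which is bounded away from zero and is $o(\ell)$. Choose a constant $M\ge16$ with $\lfloor M\nu\rfloor\ge4\nu$ and $\lceil\nu\rceil\le M\nu$. Then choose a constant $\delta\le1/(4M)$ such that $c=\delta/\nu$ satisfies $\lfloor1/(4c)\rfloor\ge4\nu$. Let $K$ be the number of frequencies exceeding $c$, and put $Z_n=E[e^{-\sigma H_2};K=n]$.

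\medskip\noindent{\bf Case I:} $n\notin[\nu/M,M\nu]$.
By \eqref{rem}, $P\{K>M\nu\}\le2c^{-1}e^{-4\nu\ell}$. Suppose that $K<\nu/M$. If the $K$ largest frequencies have total mass at least $1/2$, then $\sigma H_2\ge\sigma/(4K)\ge4\nu\ell$. Otherwise $1-P_1-\cdots-P_m\ge1/4$ for $m=\lfloor1/(4c)\rfloor$, an event of probability at most $8e^{-4\nu\ell}$. Also $z_n\le e^n\theta^{n-1}e^{-\sigma/n}$. Summing over all $n$ in this case gives
\[
\sum Z_n+\sum z_n\le e^{-(4-o(1))\nu\ell},\qquad\text{whereas}\qquad z_{\lceil\nu\rceil}\ge e^{-(2+o(1))\nu\ell}.
\]
These indices are therefore negligible.

\medskip\noindent{\bf Case II:} $\nu/M\le n\le M\nu$.
By \eqref{den}, $f_{n+1}(p,x)=\theta^n(1-|p|)^{\theta-2}f_1(x/(1-|p|))/(p_1\cdots p_n)$ for $x<p_n$. Integrating over $x<c$ shows that, on $\{K=n\}$, the vector $(P_1,\ldots,P_n)$ has density
\[
A\theta^{n-1}c^{\theta-1}g_\theta((1-|p|)/c)/(p_1\cdots p_n).
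\]
The remaining frequencies add at most $c(1-|p|)$ to $H_2$. Write $1-|p|=cT$, where $T$ has density $g_\theta$, and $p_i=(1-cT)/n+x_i$, where $\sum x_i=0$. Then
\[
Z_n\le\frac{Ac^\theta\theta^{n-1}}{n!}\,E\int_{\{p_i>c\ \text{for all }i\}}
\frac{\exp\{-\sigma(1-cT)^2/n-\sigma\sum x_i^2\}}{p_1\cdots p_n}\,dx_1\cdots dx_{n-1}.
\]
The reverse inequality holds if the factor $e^{-\sigma c^2T}$ is inserted. Note that $Ac^\theta\to1$, that $\delta/M\le nc\le1/4$, and that
\[
\int e^{-\sigma\sum x_i^2}\,dx_1\cdots dx_{n-1}=n^{-1/2}(\pi/\sigma)^{(n-1)/2}.
\]

For $y\ge\delta/M$ we have $1/y\le\exp\{1-y+C(1-y)^2\}$. Taking $y=np_i$ and using $cT\le1$ gives $\prod(np_i)^{-1}\le\exp\{(1+C)T+Cn^2\sum x_i^2\}$. Also $2\sigma c/n\le\ell/2$. Hence
\[
Z_n\le(1+o(1))\,z_n\,(1-Cn^2/\sigma)^{-(n-1)/2}\,Ee^{(\ell/2+1+C)T}=(1+o(1))z_n,
\]
because $n^3/\sigma\le M^3\nu/\ell\to0$ and $Ee^{\lambda T}\le\exp(\theta e^\lambda)$.

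For the lower bound, restrict to $T\le\sqrt\theta$ and $\max|x_i|<\eta/(2n)$. These conditions imply $p_i>c$ and ${\bf p}\in B_n$. The first has probability tending to one. The second excludes at most a fraction $2ne^{-\eta^2\ell/(4M^2)}\to0$ of the Gaussian integral. Since $p_1\cdots p_n\le n^{-n}$ and $\sigma c^2\sqrt\theta\to0$,
\[
E[e^{-\sigma H_2};K=n,\ {\bf P}\in B_n]\ge(1-o(1))z_n.
\]

Both bounds are uniform in $n$. With Case I they give $Z\sim\sum z_n$, and then $\Pi_\sigma(B_n)\ge(1-o(1))z_n/\sum_mz_m$ uniformly in Case II. These lower bounds sum to $1-o(1)$ and the sets $B_n$ are disjoint, which proves the second assertion.
\end{proof}

\noindent{\bf Remark.} The ratio of consecutive weights is
\[
\frac{z_{k+1}}{z_k}=\theta\sqrt{\frac\pi\sigma}\,\Big(1+\frac1k\Big)^{k-1/2}e^{\sigma/(k(k+1))}.
\]
Throughout the range of Theorem~\ref{sel}, the number of alleles of appreciable frequency therefore concentrates on at most two consecutive values. For fixed $k$, the transition from $k$ to $k+1$ alleles takes place in the window
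\[
\sigma=k(k+1)\big(\ell+\tfrac12\log\ell+x\big),\qquad x\in\mathbb R,
\]
where the odds of $k+1$ against $k$ tend to $e^x(1+1/k)^{k-1/2}\sqrt{\pi/(k(k+1))}$. The critical value $\sigma=k(k+1)\ell$ lies to the left of this window, which explains Zhou's result \cite{Z} that $k$ alleles prevail there. Intensities of order $\ell^3$ and larger are not treated here.

\begin{thebibliography}{99}
\bibitem{A} K. Alladi, The Tur\'an-Kubilius inequality for integers without large prime factors, \emph{J. Reine Angew. Math.} 335 (1982), 180--196.
\bibitem{dB} N. G. de Bruijn, The asymptotic behaviour of a function occurring in the theory of primes, \emph{J. Indian Math. Soc.} 15 (1951), 25--32.
\bibitem{CK} S. Cho and P. Kim, Estimates on the tail probabilities of subordinators and applications to general time fractional equations, arXiv:1905.00341.
\bibitem{F} S. Feng, Poisson-Dirichlet distribution with small mutation rate, \emph{Stochastic Process. Appl.} 119 (2009), 2082--2094.
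\bibitem{FG} S. Feng and F. Gao, Asymptotic results for the two-parameter Poisson-Dirichlet distribution, \emph{Stochastic Process. Appl.} 120 (2010), 1159--1177; arXiv:0906.2217.
\bibitem{Ha} K. Handa, The two-parameter Poisson-Dirichlet point process, \emph{Bernoulli} 15 (2009), 1082--1116.
\bibitem{He} D. Hensley, The convolution powers of the Dickman function, \emph{J. London Math. Soc.} 33 (1986), 395--406.
\bibitem{HT} A. Hildebrand and G. Tenenbaum, On a class of differential-difference equations arising in number theory, \emph{J. Anal. Math.} 61 (1993), 145--179.
\bibitem{K} J. F. C. Kingman, Random discrete distributions, \emph{J. Roy. Statist. Soc. B} 37 (1975), 1--22.
\bibitem{PY} J. Pitman and M. Yor, The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator, \emph{Ann. Probab.} 25 (1997), 855--900.
\bibitem{RBZ} C.-H. Rhee, J. Blanchet and B. Zwart, Sample path large deviations for L\'evy processes and random walks with regularly varying increments, arXiv:1606.02795.
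\bibitem{W} G. A. Watterson, The stationary distribution of the infinitely-many neutral alleles diffusion model, \emph{J. Appl. Probab.} 13 (1976), 639--651.
\bibitem{Z} Y. Zhou, Asymptotic behaviour of an infinitely-many-alleles diffusion with symmetric overdominance, arXiv:1303.6797.
\end{thebibliography}

\end{document}
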